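\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Tribes}{\mathsf{Tribes}}

\title{Deterministic Hardness Amplification in NP down to Two Thirds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hardness amplification turns a problem that efficient algorithms get wrong on a small fraction of inputs into one that they get wrong on a large fraction. Within $\NP$, it is known how to push the success rate of circuits and of randomized algorithms close to $1/2$. For deterministic algorithms the best known bound is $3/4+o(1)$, due to Gopalan and Guruswami. This is the point at which unique decoding of binary codes becomes impossible.

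We go below $3/4$. If some language in $\NP$ cannot be decided in deterministic polynomial time on a $1-1/\mathrm{polylog}(n)$ fraction of inputs, then for every constant $\epsilon>0$ some language in $\NP$ cannot be so decided on a $2/3+\epsilon$ fraction. The reduction uses no advice, and the starting language need not be balanced.

We also prove that $2/3$ is optimal for deterministic black-box reductions with any constant number of rounds. When the starting language has unique witnesses and is hard on a constant fraction of inputs, a reduction that checks witnesses reaches $1/2+\epsilon$.
\end{abstract}

\section{Introduction}

Average-case hardness comes in degrees. A problem is mildly hard if every efficient algorithm errs on a noticeable fraction of its inputs, and strongly hard if no efficient algorithm does much better than guessing. A {\em hardness amplification} theorem for a complexity class derives hardness of the second kind from hardness of the first. See \cite{BT06} for a survey.

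The class $\NP$ is a difficult case. It is not known to be closed under complement, so instances have to be combined by monotone functions and the XOR lemma does not apply. There is a second difficulty when ``efficient'' means deterministic polynomial time, because the reduction must then work with neither coins nor advice. It is only useful to call a heuristic on well-distributed queries, and the only randomness available for producing them is the input itself.

The problem studied here is how far hardness in $\NP$ can be amplified under these restrictions.

\subsection{Previous work}

Against circuits, O'Donnell \cite{OD04} amplified hardness in $\NP$ to agreement $1/2+n^{-\Omega(1)}$. Healy, Vadhan and Viola \cite{HVV06} obtained much smaller advantage for balanced functions. Against uniform randomized algorithms, Trevisan reached $3/4+o(1)$ \cite{Tre03} and then $1/2+(\log n)^{-\Omega(1)}$ \cite{Tre05}; see also \cite{BKS06}. The step below $3/4$ produces a list of candidate algorithms and chooses among them with a search-to-decision reduction. Both parts use randomness. The recent amplification theorems of \cite{DHIP26} also use randomized decoders, and they concern classes closed under Turing reductions.

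Deterministic direct product lemmas were given in \cite{Tre03,GK05}. For $\NP$, Gopalan and Guruswami \cite{GG11} constructed a monotone code with a deterministic local decoder. They deduced that, for some constant $\mu>0$,
\begin{itemize}
\item if some $\NP$ language cannot be decided deterministically on a $1-(\log n)^{-\mu}$ fraction of inputs, then some $\NP$ language cannot be decided deterministically on a $3/4+(\log n)^{-\mu}$ fraction.
\end{itemize}
To our knowledge this is still the best bound. A better uniquely decodable code cannot lower the constant. Among many binary codewords, two agree on nearly half of the positions or more, and then a single word has agreement nearly $3/4$ with both. This left open whether deterministic amplification in $\NP$ can go below $3/4$.

\subsection{Main results}

Throughout, an {\em algorithm} is deterministic, runs in polynomial time and takes no advice.

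\begin{defn}[easy language]
A language $L$ is {\em $\alpha$-easy} if some algorithm agrees with $L$ on at least an $\alpha(n)$ fraction of $\bits^n$ for all sufficiently large $n$. We say that $\NP$ is $\alpha$-easy if every language in $\NP$ is.
\end{defn}

Thus a language is not $\alpha$-easy when every algorithm falls short at infinitely many lengths.

\begin{thm}[main]\label{thm:main}
Let $\epsilon,d>0$ be any constants. If some language in $\NP$ is not $\left(1-(\log n)^{-d}\right)$-easy, then some language in $\NP$ is not $(2/3+\epsilon)$-easy.
\end{thm}

Compared with \cite{GG11}, the final agreement drops from $3/4$ to $2/3$, and the exponent in the assumption is arbitrary. Nothing is assumed about the density of the starting language.

The proof uses a constant number of {\em rounds}. The languages of each round are defined in terms of the heuristics for the languages of earlier rounds. For reductions of this form, $2/3$ is the exact threshold.

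\begin{thm}[informal; see Theorem~\ref{thm:lb}]\label{thm:lbinformal}
Consider a deterministic black-box reduction with a constant number of rounds, polynomially many queries and logarithmic advice. Heuristics with agreement $2/3-\epsilon$ do not suffice for it to compute the starting function on more than a $2/3+\epsilon$ fraction of inputs.
\end{thm}

Here black-box means that the reduction sees the starting function only through the heuristics, and that each new instance depends on polynomially many old ones. The theorem is not an oracle separation. In particular it does not cover reductions that check witnesses, and when witnesses are unique such a reduction reaches the best possible constant.

\begin{thm}\label{thm:up}
Let $\epsilon,\delta>0$ be any constants. If some language in $\UP$ is not $(1-\delta)$-easy, then some language in $\NP$ is not $(1/2+\epsilon)$-easy.
\end{thm}

We do not obtain $1/2+\epsilon$ from an arbitrary $\NP$ language. That remains open, and by Theorem~\ref{thm:lbinformal} it requires leaving the black-box model. We also leave open whether Theorem~\ref{thm:main} holds with starting hardness $1/\mathrm{poly}(n)$.

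\subsection{Techniques}

\paragraph{Expander samplers.}
We group instances into {\em blocks}, which are neighborhoods in an expander on $\bits^n$. The blocks containing an instance can be listed deterministically, and we decode by letting them vote. This is the construction of \cite{ABNNR92} with the decoder of \cite{GI01}, brought to hardness amplification in \cite{Tre03}.

\paragraph{Iterated refinement.}
Suppose that the answers obtained so far do not predict some monotone function of a block's labels with probability above $2/3$. A heuristic with agreement $2/3+\epsilon$ for that function must then reveal new information about the labels. This can happen only a bounded number of times. Potential arguments of this kind are familiar from regularity lemmas and multicalibration \cite{TTV09,HKRR18}.

\paragraph{The role of $2/3$.}
Two events of probability above $2/3$ intersect with probability above $1/3$. So if no monotone event has probability in $[1/3,2/3]$, the likely monotone events are closed under intersection. This gives a single guess for the whole block that has no false positive with probability above $2/3$, and no false negative with probability above $2/3$, whatever the size of the block.

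\paragraph{Error reduction.}
To pass from constant to inverse polylogarithmic error, we draw pairwise independent subsamples from a block, in the manner of \cite{BR94}, and apply the tribes function to them. Tribes were used for amplification in \cite{OD04} and derandomized in \cite{HVV06}. We pass a small parameter to a language through its input length, as in \cite{Tre03,Tre05}.

\subsection{Sketch of the construction}

We assume that $\NP$ is $(2/3+\epsilon)$-easy and build accurate algorithms in two stages.

The first stage achieves any constant error. It uses blocks of constant size, so in each round we can ask every monotone question about a block, each as a separate language. After constantly many rounds, an $\epsilon$ fraction of the blocks have a good guess, and these blocks vote. The vote uses a table of constant size that depends on $n$. We remove the table by estimating densities with further heuristics.

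The second stage takes an algorithm and corrects most of its errors, reducing the error by a factor $(\log n)^{\Omega(1)}$. This step consumes a short interval of input lengths, so it works only on a well-spaced set of lengths. We repeat it a constant number of times, and then reduce arbitrary lengths to a well-spaced set.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation and the sampler. Sections~\ref{sec:first} and~\ref{sec:second} give the two stages, and Section~\ref{sec:together} combines them. The lower bound is proved in Appendix~\ref{app:lb} and Theorem~\ref{thm:up} in Appendix~\ref{app:up}.

\section{Preliminaries}\label{sec:prelim}

We identify a language $Q$ with its indicator function and write $\mu_n(Q)$ for its density in $\bits^n$. The {\em error} of an algorithm for $Q$ at length $n$ is the fraction of $\bits^n$ on which it differs from $Q$. Variables under $\Pr$ and $\E$ are uniform unless stated otherwise. Logarithms and entropies are in base $2$.

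We order $\bits^K$ coordinatewise. An {\em up-set} is a subset that is closed upward, and a {\em down-set} is the complement of an up-set.

\paragraph{Monotone combinations.}
Let $Q\in\NP$. Suppose an algorithm maps each string $u$ to strings $x_1,\dots,x_k$ and a monotone circuit $C$, in which constants are allowed. Then $\{u: C(Q(x_1),\dots,Q(x_k))=1\}$ is in $\NP$. The same holds for $\coNP$. Also, if $\NP$ is $\alpha$-easy then so is every language in $\coNP$. We use these facts without further comment.

\paragraph{Samplers.}
The next lemma is a standard consequence of the expander of \cite{GaG81}. Its proof is in Appendix~\ref{app:omitted}.

\begin{lem}\label{lem:sampler}
For every $0<\lambda\le 1/2$ there is $K=2^t$, nonincreasing in $\lambda$ and with $\lambda^{-1}\le K\le\lambda^{-31}$, such that the following holds for all $n\ge2$. There are permutations $\pi_y$ of $\bits^n$, indexed by $y\in\bits^t$, which can be evaluated and inverted in time $\mathrm{poly}(n,t)$ and satisfy
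\[
\E_x\big(\E_y h(\pi_y x)-\E h\big)^2\le\lambda^2\,\Var(h)\qquad\text{for all } h:\bits^n\to\mathbb{R}.
\]
The same inequality holds with $\pi_y^{-1}$ in place of $\pi_y$.
\end{lem}

We call this family the {\em $\lambda$-sampler}. By Chebyshev's inequality,
\begin{equation}\label{eq:tail}
\Pr_x\Big[\,\big|\E_y h(\pi_y x)-\E h\big|\ge\tau\Big]\le\lambda^2\,\Var(h)/\tau^2,
\end{equation}
and likewise for the inverses.

\begin{defn}[block]
The {\em block} $z\in\bits^n$ is the tuple $(\pi_y z)_{y}$. Its {\em label vector} with respect to a language $Q$ is $v(z)=(Q(\pi_y z))_{y}\in\bits^K$.
\end{defn}

For each $y$, an instance $x$ occupies position $y$ of the block $\pi_y^{-1}x$.

\section{From two thirds to constant error}\label{sec:first}

In this section we assume that $\NP$ is $(2/3+\epsilon)$-easy. Fix $L\in\NP$ and a constant $\lambda$. Blocks and label vectors refer to $L$ and the $\lambda$-sampler, so $K$ is a constant.

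\subsection{Decided blocks}

\begin{defn}[decided distribution]
A distribution on $\bits^K$ is {\em decided} if no up-set has probability in $[1/3,2/3]$.
\end{defn}

\begin{lem}\label{lem:filter}
If $V$ has a decided distribution, then there is $g\in\bits^K$ with $\Pr[V\ge g]>2/3$ and $\Pr[V\le g]>2/3$.
\end{lem}

\begin{proof}
Call a set {\em heavy} if its probability exceeds $2/3$. The intersection of two heavy up-sets is an up-set of probability greater than $1/3$, so it is heavy. By induction, any intersection of heavy up-sets is heavy. No down-set has probability in $[1/3,2/3]$ either, so the same is true of down-sets.

For each position $y$, exactly one of the up-set $\{v:v_y=1\}$ and the down-set $\{v:v_y=0\}$ is heavy. Let $g_y$ be the corresponding value. Then $\{v:v\ge g\}$ is an intersection of heavy up-sets, and $\{v:v\le g\}$ is an intersection of heavy down-sets.
\end{proof}

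\begin{defn}[feature]
A {\em feature} is a polynomial-time map $\Phi$ from $\bits^*$ to a finite set that does not depend on the input length. Let $Z$ be uniform in $\bits^n$. A block $z\in\bits^n$ is {\em decided under $\Phi$} if the distribution of $v(Z)$ conditioned on $\Phi(Z)=\Phi(z)$ is decided. We write $\beta_n(\Phi)$ for the fraction of such blocks.
\end{defn}

A small fraction of decided blocks is enough to decode.

\begin{lem}\label{lem:vote}
Fix $n$ and suppose $\beta=\beta_n(\Phi)>0$. Then some function of the tuple $(\Phi(\pi_y^{-1}x))_y$ equals $L(x)$ for all but an $18\lambda^2/\beta$ fraction of $x\in\bits^n$.
\end{lem}

\begin{proof}
For a decided block $z$, let $g(z)$ be the vector that Lemma~\ref{lem:filter} gives for its conditional distribution. Both $g(z)$ and whether $z$ is decided depend only on $\Phi(z)$. On input $x$, each $y$ for which $\pi_y^{-1}x$ is decided casts the vote $g(\pi_y^{-1}x)_y$. Output the majority, breaking ties toward $0$.

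Let $h(z)=0$ if $z$ is undecided. For decided $z$, let $h(z)=1$ if $v(z)\ge g(z)$ and $h(z)=-1$ otherwise. Then $\E h>\beta/3$ and $\E h^2=\beta$. By \eqref{eq:tail}, all but a $9\lambda^2/\beta$ fraction of $x$ satisfy $\E_y h(\pi_y^{-1}x)>0$.

Take such an $x$ with $L(x)=0$. If $h(\pi_y^{-1}x)=1$, then $g(\pi_y^{-1}x)_y\le v(\pi_y^{-1}x)_y=L(x)=0$. So a strict majority of the votes are $0$. Inputs with $L(x)=1$ are treated in the same way, using the event $v(z)\le g(z)$.
\end{proof}

\subsection{Iterated refinement}

\begin{lem}\label{lem:refine}
For every feature $\Phi$ there is a feature $\Phi'$, whose value determines that of $\Phi$, such that for all sufficiently large $n$,
\[
\beta_n(\Phi)<\epsilon\quad\Longrightarrow\quad H\big(v(Z)\mid\Phi'(Z)\big)\le H\big(v(Z)\mid\Phi(Z)\big)-\epsilon^2 .
\]
\end{lem}

\begin{proof}
Let $U$ range over all maps from the range of $\Phi$ to up-sets of $\bits^K$. There are finitely many such maps. Each language
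\[
L_U=\{z: v(z)\in U(\Phi(z))\}
\]
is in $\NP$, so it has an algorithm $A_U$ with agreement $2/3+\epsilon$. Define $\Phi'(z)=\big(\Phi(z),(A_U(z))_U\big)$.

Let $n$ be large enough for all the $A_U$, and suppose $\beta_n(\Phi)<\epsilon$. For each value $c$ of $\Phi$ whose conditional distribution is undecided, let $U(c)$ be an up-set of conditional probability in $[1/3,2/3]$. Define $U$ arbitrarily on the other values. Put $F=L_U(Z)$ and $A=A_U(Z)$.

Let $F'$ have the same conditional distribution as $F$ given $\Phi(Z)$, and be conditionally independent of $A$. Given an undecided value of $\Phi(Z)$, we have $A=F'$ with probability at most $2/3$. Hence
\[
\Pr[A=F']\le 2/3+\epsilon/3,\qquad\text{whereas}\qquad \Pr[A=F]\ge2/3+\epsilon .
\]
So $(\Phi(Z),F,A)$ and $(\Phi(Z),F',A)$ have statistical distance at least $2\epsilon/3$. Their relative entropy is $I(F;A\mid\Phi(Z))$, and Pinsker's inequality gives
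\[
I(F;A\mid\Phi(Z))\ge\frac{2}{\ln 2}\left(\frac{2\epsilon}{3}\right)^2\ge\epsilon^2 .
\]
Finally, $F$ is a function of $v(Z)$ and $\Phi(Z)$, and $A$ is a function of $\Phi'(Z)$. Therefore
\[
H(v(Z)\mid\Phi(Z))-H(v(Z)\mid\Phi'(Z))=I(v(Z);\Phi'(Z)\mid\Phi(Z))\ge\epsilon^2. \qedhere
\]
\end{proof}

\subsection{Construction of the algorithm}

The function in Lemma~\ref{lem:vote} is a table of constant size, but it depends on $n$. The next two lemmas remove this advice.

\begin{lem}\label{lem:density}
For every $Q\in\NP\cup\coNP$ and every constant $\eta>0$, there is an algorithm whose output is within $\eta$ of $\mu_n(Q)$ on all but an $\eta$ fraction of $x\in\bits^n$, for all large $n$.
\end{lem}

\begin{proof}
We may assume that $1/\eta$ is an integer. Let $\theta$ range over the multiples of $\eta/4$ in $[0,1]$. Using the $(\eta/20)$-sampler $\pi'$, define
\[
Q_\theta=\{z:\E_y Q(\pi'_y z)\ge\theta\}.
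\]
This language is in $\NP\cup\coNP$, so it has an algorithm $A_\theta$ with agreement at least $2/3$.

If $\theta\le\mu_n(Q)-\eta/4$, then $\mu_n(Q_\theta)\ge 24/25$ by \eqref{eq:tail}, and $A_\theta$ accepts more than a $0.6$ fraction of $\bits^n$. If $\theta\ge\mu_n(Q)+\eta/4$, it accepts less than a $0.4$ fraction.

Take a $\lambda''$-sampler $\pi''$ with $100(4/\eta+1)(\lambda'')^2\le\eta$. On input $x$, output the largest $\theta$ with $\E_y A_\theta(\pi''_y x)\ge1/2$, or $0$ if there is none. By \eqref{eq:tail} and a union bound, for all but an $\eta$ fraction of $x$, every $\theta$ of the first kind passes this test and every $\theta$ of the second kind fails it. The output is then within $\eta/2$ of $\mu_n(Q)$.
\end{proof}

\begin{lem}\label{lem:table}
Let $\Psi$ be a feature and $\delta>0$ a constant. Suppose that for each large $n$, some function of $\Psi(x)$ equals $L(x)$ on a $1-\delta$ fraction of $\bits^n$. Then $L$ is $(1-3\delta)$-easy.
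\end{lem}

\begin{proof}
Let $\Gamma$ be the range of $\Psi$ and put $\eta=\delta/(4|\Gamma|)$. For $c\in\Gamma$, let $a_c$ be the density of the $\NP$ language $\Psi^{-1}(c)\cap L$, and let $b_c$ be the density of the $\coNP$ language $\Psi^{-1}(c)\setminus L$. The assumption says that $\sum_c\min(a_c,b_c)\le\delta$.

On input $x$, compute $c=\Psi(x)$ and estimate $a_c$ and $b_c$ by Lemma~\ref{lem:density}. Output $1$ if the first estimate is larger, and $0$ otherwise.

Outside a set of density $2|\Gamma|\eta$, all $2|\Gamma|$ estimators are accurate to within $\eta$. Consider the remaining inputs. If $|a_c-b_c|>2\eta$, the algorithm outputs the more common label on $\Psi^{-1}(c)$, which contributes error at most $\min(a_c,b_c)$. Otherwise $\Psi^{-1}(c)$ has total density at most $2\min(a_c,b_c)+2\eta$. The overall error is at most $2\delta+4|\Gamma|\eta=3\delta$.
\end{proof}

\begin{thm}\label{thm:first}
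If $\NP$ is $(2/3+\epsilon)$-easy for some constant $\epsilon>0$, then $\NP$ is $(1-\delta)$-easy for every constant $\delta>0$.
\end{thm}

\begin{proof}
Let $L\in\NP$, and choose $\lambda$ with $18\lambda^2/\epsilon\le\delta/3$. Put $T=\lfloor K/\epsilon^2\rfloor+1$. Starting from a constant feature $\Phi_0$, apply Lemma~\ref{lem:refine} repeatedly to obtain $\Phi_1,\dots,\Phi_T$. Since $T$ is a constant, these are all computable in polynomial time.

The entropies $H(v(Z)\mid\Phi_i(Z))$ lie in $[0,K]$. So for each large $n$ there is $i<T$ with $\beta_n(\Phi_i)\ge\epsilon$. The value of $\Phi_T$ determines that of $\Phi_i$. By Lemma~\ref{lem:vote}, some function of the feature $\Psi(x)=(\Phi_T(\pi_y^{-1}x))_y$ has error at most $\delta/3$ at length $n$. Now apply Lemma~\ref{lem:table}.
\end{proof}

\section{Error reduction}\label{sec:second}

In this section we assume that $\NP$ is $(1-10^{-4})$-easy, and we set $\gamma=1/200$. Exponents are rational and $\log m$ is rounded up, so all parameters can be computed in time $\mathrm{poly}(m)$.

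\begin{defn}[spaced set]
An infinite set $S\subseteq\mathbb{N}$ is {\em spaced} if membership of $m$ can be decided in time $\mathrm{poly}(m)$, and consecutive elements $m<m'$ satisfy $m'-m=\Omega(\log m)$. An error bound {\em on $S$} is one that holds at all sufficiently large lengths $m\in S$.
\end{defn}

\subsection{A monotone code}

\begin{defn}[pairwise independent tribes]\label{def:code}
Let $K$ be a power of $2$, let $b\ge1$, and let $0\le j\le 2b$. Identify the set of $b$-tuples of positions in $\{1,\dots,4K\}$ with the field $\F$ of size $(4K)^b$, and let $I_j$ be the first $2^j$ elements of $\F$. For $u\in\bits^{4K}$ and $s=(s_0,s_1)\in\F^2$, set $\Enc_j(u)(s)=1$ if and only if, for some $i\in I_j$, the vector $u$ is $1$ at every position of the tuple $s_0+is_1$.
\end{defn}

\begin{lem}\label{lem:code}
Let $u$ have a $p$ fraction of ones, and put $a=2^jp^b$.
\begin{enumerate}
\item We have $a/(1+a)\le\Pr_s[\Enc_j(u)(s)=1]\le a$.
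\item If $a\le1/20$ and $u'$ differs from $u$ in at least a $10/b$ fraction of positions, then $\Enc_j(u')$ differs from $\Enc_j(u)$ on at least an $a/2$ fraction of $s$.
\end{enumerate}
\end{lem}

The proof is a second moment calculation, given in Appendix~\ref{app:omitted}.

The code has constant distance when $j$ is chosen so that $a$ is a small constant. The right $j$ depends on the density of the language. We therefore give each $j$ its own input length and let the decoder find a suitable one.

\begin{lem}\label{lem:sub}
For every $Q\in\NP\cup\coNP$ and every spaced set $S$, some algorithm for $Q$ has error at most $(\log m)^{-\gamma}$ on $S$.
\end{lem}

\begin{proof}
For large $m\in S$, put $b=\lceil(\log m)^{1/100}\rceil$ and use the $\lambda$-sampler with $\lambda=b^{-2}$. Then $K\le b^{62}\le\log m$. Let $u_z\in\bits^{4K}$ be the label vector $v(z)$ of $Q$, followed by $K$ ones and $2K$ zeros. Define
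\[
Q'(z,s,r)=\Enc_j(u_z)(s)\qquad\text{for } z\in\bits^m,\ s\in\F^2,\ r\in\bits^j,\ 0\le j\le2b.
\]
These inputs have length $m+2b\log(4K)+j=m+o(\log m)$. Since $S$ is spaced, the length determines $m$ and $j$. Let $Q'$ be empty at all other lengths. Then $Q'\in\NP\cup\coNP$, so it has an algorithm $A$ with error at most $10^{-4}$.

\medskip\noindent{\em Choosing $j$.}
Let $p_z\in[1/4,1/2]$ be the fraction of ones in $u_z$. Put $p=\E_zp_z$ and $a_j=2^jp^b$. Call $z$ {\em typical} if $|p_z/p-1|\le1/(100b)$. By \eqref{eq:tail}, all but an $O(b^{-2})$ fraction of blocks are typical, and for these
\[
0.99\,a_j\le 2^jp_z^b\le1.02\,a_j .
\]
On input $x$, compute $\rho_j(x)=\E_{y,s,r}A(\pi_yx,s,r)$ for each $j$, where $r\in\bits^j$. Outside a set of $x$ of density $O(b\lambda^2)$, every $\rho_j(x)$ is within $10^{-4}$ of its mean. For the remaining $x$ and large $m$, Lemma~\ref{lem:code}(1) and the error bound for $A$ give
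\begin{equation}\label{eq:rho}
\frac{0.99a_j}{1+0.99a_j}-0.0003\le\rho_j(x)\le1.02a_j+0.0003 .
\end{equation}

The algorithm selects the least $j$ with $\rho_j(x)\in[0.009,0.021]$, and outputs $0$ if there is none. Since $a_0\le2^{-b}$ and $a_{2b}\ge1$, some $a_j$ lies in $[0.01,0.02]$, and that $j$ qualifies by \eqref{eq:rho}. Conversely, \eqref{eq:rho} shows that any qualifying $j$ has $a_j\in[0.008,0.022]$. At most two values of $j$ have this last property. It is therefore enough to give a decoder with error $O(1/b)$ for each such fixed $j$.

\medskip\noindent{\em Decoding.}
For a block $z$, let $\hat u_z$ be the first vector $u$ minimizing $\Pr_{s,r}[A(z,s,r)\ne\Enc_j(u)(s)]$. There are $2^{4K}=\mathrm{poly}(m)$ candidates and $m^{o(1)}$ pairs $(s,r)$, so exhaustive search takes polynomial time. On input $x$, output the majority over $y$ of position $y$ of $\hat u_{\pi_y^{-1}x}$.

Call $z$ {\em good} if it is typical and $A(z,\cdot,\cdot)$ has error less than $1/800$. By Markov's inequality, at most a $0.08+o(1)\le0.1$ fraction of blocks are not good. For good $z$ we have $2^jp_z^b\in[1/200,1/20]$, and the encodings of $\hat u_z$ and $u_z$ have distance less than $1/400$. By Lemma~\ref{lem:code}(2), $\hat u_z$ is wrong on less than a $40/b$ fraction of its first $K$ positions.

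If the output on $x$ is wrong, then one of two things happens. Either at least a quarter of the blocks $\pi_y^{-1}x$ are not good, or at least a quarter are good but wrong in position $y$. The first event has probability $O(\lambda^2)$ by \eqref{eq:tail}. The second has probability at most $160/b$ by Markov's inequality, because $(\pi_y^{-1}x,y)$ is uniform. The total error is $O(1/b)\le(\log m)^{-\gamma}$ for large $m$.
\end{proof}

\subsection{Correcting the remaining errors}

For a sparse language, the error in Lemma~\ref{lem:sub} can be made proportional to the bound on the density.

\begin{lem}\label{lem:sparse}
Let $Q\in\NP\cup\coNP$, let $S$ be spaced, and let $d>0$. If $\mu_m(Q)\le(\log m)^{-d}$ for all large $m\in S$, then some algorithm for $Q$ has error $O\left((\log m)^{-d-\gamma}\right)$ on $S$.
\end{lem}

\begin{proof}
Put $\eta=(\log m)^{-d}$ and $M=\lfloor1/(10\eta)\rfloor$. Use the $\lambda$-sampler with $\lambda=\eta/\log m$, so that $K\ge M$ and $\lambda^2\le1/M$. Identify $\bits^t$ with $\F_K$, and let $I$ be its first $M$ elements. For large $m\in S$, define
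\[
Q'(z,s_0,s_1)=\bigvee_{i\in I}Q(\pi_{s_0+is_1}z)\qquad\text{for } z\in\bits^m,\ s_0,s_1\in\F_K .
\]
Here $t=O(\log\log m)$ is nondecreasing in $m$, so the lengths $m+2t$ form a spaced set. By Lemma~\ref{lem:sub}, some algorithm $A$ for $Q'$ has error at most $(\log m)^{-\gamma}$ at these lengths.

Consider the following averaging operator and its adjoint with respect to the uniform measures:
\[
(Wh)(z,s_0,s_1)=\E_{i\in I}\,h(\pi_{s_0+is_1}z),\qquad
(W^*e)(x)=\E_{y,\,i\in I,\,s_1}\,e(\pi_y^{-1}x,\;y-is_1,\;s_1).
\]
Both preserve constants and means. If $\E h=0$, pairwise independence and Lemma~\ref{lem:sampler} give
\[
\E(Wh)^2=\frac1M\,\E h^2+\Big(1-\frac1M\Big)\E_z\big(\E_yh(\pi_yz)\big)^2\le\frac2M\,\E h^2 .
\]
Hence $\Var(W^*e)\le(2/M)\Var(e)$ for every $e$. Take $e$ to be the indicator of $A\ne Q'$. By Chebyshev's inequality, all but an $O(\eta(\log m)^{-\gamma})$ fraction of $x$ satisfy
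\[
|(W^*A)(x)-(W^*Q')(x)|\le(W^*e)(x)<1/4 .
\]

If $Q(x)=1$, then $(W^*Q')(x)=1$. If $Q(x)=0$, a union bound over the other $M-1$ terms of the disjunction gives
\[
(W^*Q')(x)\le M\,\E_{y,y'}Q(\pi_{y'}\pi_y^{-1}x).
\]
The function $z\mapsto\E_{y'}Q(\pi_{y'}z)$ has mean and variance at most $\eta$. By \eqref{eq:tail}, the right side is at most $2M\eta\le1/5$ for all but a $\lambda^2/\eta=\eta(\log m)^{-2}$ fraction of $x$.

So the algorithm that accepts when $(W^*A)(x)\ge1/2$ has the claimed error. It calls $A$ only $\mathrm{polylog}(m)$ times.
\end{proof}

\begin{thm}\label{thm:second}
Suppose $\NP$ is $(1-10^{-4})$-easy. For every $Q\in\NP$, every spaced set $S$ and every constant $d$, some algorithm for $Q$ has error at most $(\log m)^{-d}$ on $S$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:sub} is the case $d=\gamma$. We show how to increase $d$ by $\gamma/2$. Let $B$ have error at most $(\log m)^{-d}$ on $S$. The languages
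\[
Q_1=\{x:Q(x)=1,\ B(x)=0\}\in\NP,\qquad Q_0=\{x:Q(x)=0,\ B(x)=1\}\in\coNP
\]
both satisfy the hypothesis of Lemma~\ref{lem:sparse}. Let $B_1$ and $B_0$ be the resulting algorithms. Since $Q=B\oplus Q_0\oplus Q_1$, the algorithm $B\oplus B_0\oplus B_1$ has error $O((\log m)^{-d-\gamma})\le(\log m)^{-d-\gamma/2}$ on $S$.
\end{proof}

\section{Putting it together}\label{sec:together}

It remains to combine the two stages and to pass from a spaced set to all lengths.

\begin{thm}[Theorem~\ref{thm:main} restated]
If $\NP$ is $(2/3+\epsilon)$-easy for some constant $\epsilon>0$, then $\NP$ is $\left(1-(\log n)^{-d}\right)$-easy for every constant $d$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:first}, $\NP$ is $(1-10^{-4})$-easy, so Theorem~\ref{thm:second} applies.

Let $L\in\NP$. Define $m_0=4$, $w_i=\lceil\log m_i\rceil$ and $m_{i+1}=m_i+w_i$. The set $S=\{m_i\}$ is spaced. Write a string of length $m_{i+2}$ as $(u,a)$, where $a$ is an integer written with $\lceil\log w_i\rceil$ bits. Then $|u|\ge m_{i+1}$. Put $(u,a)$ in $Q$ if $a<w_i$ and the first $m_i+a$ bits of $u$ form a string in $L$. Then $Q\in\NP$, and Theorem~\ref{thm:second} gives an algorithm $B$ for $Q$ with error at most $(\log m)^{-d-2}$ on $S$.

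Given $x$ of length $n\in[m_i,m_{i+1})$, set $a=n-m_i$. Output the majority of $B(u,a)$ over all extensions $u$ of $x$. The extensions add $O(\log n)$ bits, so this takes polynomial time. Fixing $a$ multiplies the error by at most $2w_i$, and taking the majority multiplies it by at most $2$. The error is therefore $O((\log n)^{-d-1})\le(\log n)^{-d}$ for large $n$.
\end{proof}

\appendix

\section{Lower bound}\label{app:lb}

\begin{defn}[black-box reduction]
An {\em $(r,q)$-reduction} for functions $f:\bits^n\to\bits$ consists of $r$ rounds, each with at most $q$ {\em tasks}, followed by at most $q$ {\em decoders}.
\begin{itemize}
\item A task is a deterministic procedure $E$ with a finite input set and Boolean output. On each input it makes at most $q$ queries to $f$ and to the answers to tasks of earlier rounds.
\item An {\em answer} to a task is a Boolean function on its input set. It is {\em $\alpha$-valid} if it agrees with $E$, run with $f$ and the earlier answers, on at least an $\alpha$ fraction of inputs.
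\item A decoder is a deterministic procedure that takes $x\in\bits^n$, makes at most $q$ queries to the answers, and outputs a bit.
\end{itemize}
\end{defn}

Having $q$ decoders amounts to $\log q$ bits of advice. We require neither monotonicity nor any time bound.

The proof of Theorem~\ref{thm:main} has this form with $r=O(1)$, $q=\mathrm{poly}(n)$ and one decoder. The function $f$ is $L$ at length $n$, with the other lengths held fixed, and a task is one of the auxiliary languages at one length.

\begin{thm}\label{thm:lb}
Fix $r\ge1$ and $\epsilon>0$. Let $n$ be sufficiently large and $q\le2^{n/(3r+6)}$. For every $(r,q)$-reduction there are a function $f$ and $(2/3-\epsilon)$-valid answers to all tasks such that every decoder agrees with $f$ on at most a $2/3+\epsilon$ fraction of $\bits^n$.
\end{thm}

\begin{proof}
We choose three functions symmetrically and answer each task by the majority of their three outputs. A task could break the symmetry by reading a fixed value of $f$, so the three functions must coincide at all points that are read often. Which points these are depends on the functions, and we resolve this circularity with a fixed point.

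\medskip\noindent{\em The answers.}
For $\sigma:\bits^n\to\mathbb{Z}_3\cup\{\bot\}$ and $w\in\mathbb{Z}_3$, let $f_w(x)=1$ if and only if $\sigma(x)=w$. Define the answers round by round. The answer to $E$ at $z$ is the majority of the outputs of $E(z)$ when run with $f_0$, $f_1$ and $f_2$, using the same earlier answers in all three runs. The shift $\sigma\mapsto\sigma+1$, which fixes $\bot$, permutes the $f_w$ cyclically. By induction it leaves every answer unchanged. We will take $f=f_0$.

For a task and an input $z$, let $\tau_z(\sigma)$ indicate that the answer at $z$ equals the output of $E(z)$ with $f_0$. For a decoder and an input $z$, let $\tau_z(\sigma)$ indicate that it outputs $f_0(z)$. This gives $R\le(r+1)q$ families $(\tau_z)_z$, and the {\em score} of a family is $\E_z\tau_z(\sigma)$.

The three runs that define an answer in round $i$ read at most $(3q)^i$ values of $\sigma$. So each $\tau_z$ is computed by a decision tree of depth at most $D=(3q)^{r+1}$, and we fix these trees. Note that $RD=O(2^{n/3})$.

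\medskip\noindent{\em The distribution.}
For $p\in[0,1]^{\bits^n}$, let $\nu_p$ be the product distribution in which $\sigma(x)=\bot$ with probability $p_x$, and $\sigma(x)$ is otherwise uniform in $\mathbb{Z}_3$. Let $J_x(p)$ be the sum, over all families, of the probability that $\tau_z$ reads $\sigma(x)$, for uniform $z$ and $\sigma\sim\nu_p$. This is a polynomial in $p$, and $\sum_xJ_x(p)\le RD$.

Put $\eta=2^{-n/2}$. By Brouwer's fixed point theorem there is $p$ with
\[
p_x=\min\{1,J_x(p)/\eta\}\qquad\text{for all }x .
\]
For this $p$ we have $\E_xp_x\le RD\,2^{-n/2}=o(1)$, and every $x$ with $p_x<1$ has $J_x(p)<\eta$. From now on $\sigma\sim\nu_p$.

\medskip\noindent{\em Expected scores.}
The distribution $\nu_p$ is invariant under the shift. An answer equals at least two of the three outputs, so each task has expected score at least $2/3$. The output of a decoder on $x$ is invariant under the shift. When $\sigma(x)\ne\bot$, it equals at most two of $f_0(x),f_1(x),f_2(x)$. So each decoder has expected score at most $2/3+o(1)$.

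\medskip\noindent{\em Concentration.}
Fix a family. Take $z,z'$ uniform and $\sigma,\sigma'\sim\nu_p$, all independent. Let $\sigma''$ equal $\sigma$ at the points read by $\tau_z(\sigma)$, and equal $\sigma'$ elsewhere. For each fixed $z$, the function $\sigma''$ has distribution $\nu_p$, and $\tau_z(\sigma'')=\tau_z(\sigma)$. The variance of the score is therefore
\[
\E\big[\tau_z(\sigma)\tau_{z'}(\sigma'')\big]-\E\big[\tau_z(\sigma)\tau_{z'}(\sigma')\big]\le\Pr\big[\tau_{z'}(\sigma'')\ne\tau_{z'}(\sigma')\big].
\]
The last event requires $\tau_{z'}(\sigma')$ to read a point $x$ that is also read by $\tau_z(\sigma)$ and has $p_x<1$. Given $z$ and $\sigma$, there are at most $D$ such points, and each is read with probability less than $\eta$. So the variance is at most $D\eta$.

By Chebyshev's inequality and a union bound, all scores are within $\epsilon/2$ of their means except with probability $4RD\eta/\epsilon^2=o(1)$. Any $\sigma$ for which this holds proves the theorem.
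\end{proof}

\section{Unique witnesses}\label{app:up}

We prove Theorem~\ref{thm:up}. The proof combines O'Donnell's expected bias \cite{OD04} with the recovery of a witness by list decoding, which goes back to \cite{GL89}. Taking all instances from one block makes the reduction deterministic.

The {\em correlation} of two Boolean functions is the probability that they agree minus the probability that they differ. We use the following fact about Reed--Solomon codes concatenated with Hadamard codes.

\begin{thm}[\cite{GS00,STV01}]\label{thm:list}
For every constant $\eta>0$ there is a polynomial-time encodable family of binary codes $C$ with the following properties. The block length is a power of $2$ and is polynomial in the message length. Given a word, one can list in deterministic polynomial time all messages whose codewords have correlation at least $\eta$ with it.
\end{thm}

Let $\Tribes_{b,M}$ be the OR of $M$ ANDs on disjoint sets of $b$ variables. For $\rho\in\{0,1,*\}^{bM}$, let $\mathrm{bias}(\rho)=|\E(-1)^{\Tribes_{b,M}}|$, where the expectation is over a uniform filling of the stars.

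\begin{lem}\label{lem:bias}
For all $\epsilon,\delta>0$ there are $b$ and $M_0$ with the following property. For every distribution $(q_0,q_1,q_*)$ on $\{0,1,*\}$ with $q_*\ge\delta$, there is $M\le M_0$ such that $\E\,\mathrm{bias}(\rho)\le\epsilon/2$ when the $bM$ symbols of $\rho$ are drawn independently from it.
\end{lem}

\begin{proof}
Put $p=q_1+q_*/2\in[\delta/2,1-\delta/2]$ and $M=\lceil p^{-b}\ln2\rceil$, so that $M\le M_0=\lceil(2/\delta)^b\rceil$. Fill the stars of $\rho$ twice, independently. A position is $1$ in both fillings with probability $p-q_*/4\le p(1-\delta/4)$. As $b\to\infty$, uniformly over the allowed distributions,
\[
\Pr[\text{the first gives }0]=(1-p^b)^M\to\tfrac12,\qquad
\Pr[\text{both give }0]=\big(1-2p^b+(p-q_*/4)^b\big)^M\to\tfrac14 .
\]
Hence $\E\,\mathrm{bias}(\rho)^2=4\Pr[\text{both give }0]-4\Pr[\text{the first gives }0]+1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
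Assume that $\NP$ is $(1/2+\epsilon)$-easy. Let $L\in\UP$, and let $w(x)$ be the unique witness of $x\in L$, padded to a fixed polynomial length. We show that $L$ is $(1-\delta)$-easy.

Take $b$ and $M_0$ from Lemma~\ref{lem:bias}, and put $k_0=bM_0$. Use the code of Theorem~\ref{thm:list} with $\eta=\epsilon/(2k_0)$, and the $\lambda$-sampler with $\lambda=\epsilon/(3k_0)$. We may assume that the block length of the code is nondecreasing in $n$.

Let $B(x,j)=1$ if and only if $x\in L$ and $C(w(x))_j=1$. This is an $\NP$ predicate because the witness is unique. For each $M\le M_0$, put $k=bM$ and define the $\NP$ language
\[
L_M(z,y_1,j_1,\dots,y_k,j_k)=\Tribes_{b,M}\big(B(\pi_{y_1}z,j_1),\dots,B(\pi_{y_k}z,j_k)\big).
\]
Its input length is $n+O(\log n)$ and is strictly increasing in $n=|z|$. Let $A_M$ be an algorithm with correlation at least $2\epsilon$ with $L_M$.

On input $x$, run through all $M\le M_0$, all $i\le k$, all $y_1,\dots,y_k$, and all values of $j_{i'}$ for $i'\ne i$. There are polynomially many choices. For each one, set $z=\pi_{y_i}^{-1}x$ and list-decode the word $j_i\mapsto A_M(z,y_1,j_1,\dots,y_k,j_k)$. Accept if some listed message is a valid witness for $x$.

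This algorithm errs only on the set $H$ of $x\in L\cap\bits^n$ for which it finds no witness. Suppose that $n$ is large and $H$ has density at least $\delta$. Give the pair $(x,j)$ the symbol $*$ if $x\in H$, and the symbol $B(x,j)$ otherwise. Apply Lemma~\ref{lem:bias} to the distribution of the symbol of a uniform pair, and fix the resulting $M$.

In the definition of $L_M$, go through $i=1,\dots,k$, and replace the $i$th bit by a fresh coin whenever $\pi_{y_i}z\in H$. We claim that each step lowers the correlation with $A_M$ by at most $\eta$. Fix everything except $j_i$ and the $i$th coin, and suppose $x=\pi_{y_i}z\in H$. By monotonicity, the output of $\Tribes_{b,M}$ is either constant or equal to its $i$th bit. In the first case nothing changes. In the second, the correlation is less than $\eta$ before the step, since $w(x)$ was not listed, and it is $0$ afterward. This proves the claim. After all steps, the correlation is thus at least $2\epsilon-k\eta\ge3\epsilon/2$.

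On the other hand, $A_M$ does not see the coins. So this correlation is at most $\E\,\mathrm{bias}(\rho)$, where $\rho$ lists the symbols of the pairs $(\pi_{y_i}z,j_i)$. Given $z$, these symbols are independent and identically distributed. By Lemma~\ref{lem:sampler}, each of their three probabilities differs from its global value by at most $\lambda$ on average over $z$. Hence $\rho$ is within statistical distance $3k\lambda/2\le\epsilon/2$ of the distribution in Lemma~\ref{lem:bias}. This gives $\E\,\mathrm{bias}(\rho)\le\epsilon$, a contradiction.
\end{proof}

\section{Omitted proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
For every $N$ there are eight explicit affine permutations of $\mathbb{Z}_N^2$ whose average has norm at most $5\sqrt2/8<0.9$ on functions of mean zero \cite{GaG81}; see \cite[Section~8]{HLW06}. Take $N=2^{\lfloor n/2\rfloor}$.

One step uses four seed bits. Three of them select a permutation, which is applied to the first $2\lfloor n/2\rfloor$ bits of the input. If $n$ is odd, the fourth is added to the last bit of the input. In both cases the averaging operator has norm at most $0.9$ on functions of mean zero.

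Let $\ell$ be the least integer with $0.9^\ell\le\lambda$, and let $\pi_y$ be the composition of $\ell$ steps. Then $K=16^\ell$ satisfies $\lambda^{-1}\le K\le16\lambda^{-27}\le\lambda^{-31}$, and the norm is at most $\lambda$. Averaging over the inverses gives the adjoint operator, which has the same norm.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
The tuples $s_0+is_1$ are uniform and pairwise independent. Let $N$ count those on which $u$ is identically $1$. Then $\E N=a$ and $\E N^2\le a+a^2$. The first claim follows from $(\E N)^2/\E N^2\le\Pr[N>0]\le\E N$, the case $a=0$ being trivial.

For the second claim, define $p'$, $a'$ and $N'$ in the same way for $u'$. If $a'\ge2a$, then
\[
\Pr[N'>0]-\Pr[N>0]\ge\frac{2a}{1+2a}-a\ge\frac a2 .
\]
If $a'<2a$, then $p'<2^{1/b}p\le p+1/b$. The fraction of positions at which both $u$ and $u'$ are $1$ is then at most
\[
\frac{p+p'-10/b}{2}\le p-\frac4b\le p\Big(1-\frac4b\Big).
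\]
Separating equal and distinct indices $i$ gives $\E[NN']\le e^{-4}a+aa'\le0.12a$. Therefore
\[
\Pr[N>0,\ N'=0]\ge\frac{a}{1+a}-0.12a\ge\frac a2 . \qedhere
\]
\end{proof}

\end{document}
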